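\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{qn}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Partitioning powers of a graph: a Nullstellensatz for tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $G$ and $H$ be finite graphs. We show that the Cartesian power $G^n$ can be partitioned into induced copies of $H$ for all large $n$, unless this is ruled out by a multiplicative weighting with values in a finite field. In particular, the problem is decidable. We deduce that a conjecture of Gruslys holds for all vertex-transitive graphs of prime power order, and that for every vertex-transitive $G$ the least number of uncovered vertices is eventually zero, polynomially bounded, or exponential. We also determine which finite subsets of $\Z^k$ tile a box in some dimension.
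\end{abstract}

\section{Introduction}\label{sec:intro}

By an \emph{$H$-packing} of a graph we mean a family of pairwise vertex-disjoint copies of $H$ in it, and we call the packing \emph{perfect} if no vertex is left over. Throughout, graphs are finite and non-empty, and copies are induced. For dense host graphs, questions of this kind have a well developed theory, which includes the theorems of Hajnal and Szemer\'edi \cite{HS} and of K\"uhn and Osthus \cite{KO}. Our hosts are sparse: they are the Cartesian powers $G^n$ of a fixed graph $G$. We write $r_n(G,H)$ for the least number of vertices left uncovered by an $H$-packing of $G^n$.

The first case to be studied was the hypercube $Q_n=(K_2)^n$. Let $H$ be an induced subgraph of a hypercube. Answering a question of Offner, Gruslys \cite{G} proved that if $|H|$ is a power of $2$ then $Q_n$ has a perfect $H$-packing for large $n$. Gruslys and Letzter \cite{GL} proved that $r_n(K_2,H)=O(n^c)$ for some $c=c(H)$, whatever the order of $H$. Both papers build on the solution of Chalcraft's conjecture on tilings of $\Z^n$ by Gruslys, Leader and Tan \cite{GLTan}, and of Lonc's conjecture on the Boolean lattice by Gruslys, Leader and Tomon \cite{GLT}. Tomon \cite{T} extended the latter to powers of connected posets.

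For other graphs $G$, divisibility is not always enough. Gruslys \cite{G} gave examples in which $G$ is a path of odd order. He conjectured that there are none when $G$ is vertex-transitive: if $H$ is an induced subgraph of a power of $G$ and $|H|$ divides a power of $|G|$, then some $G^n$ should have a perfect $H$-packing. Bonamy, Morrison and Scott \cite{BMS} proved this for the cycle $C_k$ when $k$ is even, and disproved it when $k$ is odd and not a prime power. As far as we know, the remaining cycles were undecided, and no general criterion had been proposed.

We solve the problem for all pairs $G,H$. Let $K$ be a field and let $w:V(G)\to K$. Give the vertex $(x_1,\ldots,x_n)$ of $G^n$ the weight $w(x_1)\cdots w(x_n)$, and let $w(X)$ be the total weight of a set $X$ of vertices. We call $w$ an \emph{obstruction} for $(G,H)$ if $K$ is finite, $w(V(G))=1$, and every copy of $H$ in every power of $G$ has weight $0$. If there is an obstruction then no $G^n$ has a perfect $H$-packing, since $G^n$ has weight $1$. Our main result is the converse.

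\begin{thm}\label{thm:main}
Let $G$ and $H$ be any graphs. Then $G^n$ has a perfect $H$-packing for all sufficiently large $n$ if and only if there is no obstruction for $(G,H)$. There is an algorithm that decides, given $G$ and $H$, whether this is the case.
\end{thm}

No symmetry of $G$ is assumed, and there is no separate condition about fractional packings. The theorem is a case of a statement about tilings of powers of an arbitrary finite set (Theorem~\ref{thm:null}), which applies equally to non-induced copies, posets and isometric copies.

Obstructions are often easy to classify. As a first application, we find the orders for which the conjecture of Gruslys is true.

\begin{thm}\label{thm:prime}
The following are equivalent for an integer $q\ge2$.
\begin{enumerate}[(i)]
\item $q$ is a prime power.
\item Whenever $G$ is a connected vertex-transitive graph of order $q$, $H$ is an induced subgraph of a power of $G$, and $|H|$ divides a power of $q$, there is a perfect $H$-packing of $G^n$ for all large $n$.
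\end{enumerate}
If $q$ is a prime power, then (ii) holds for disconnected $G$ as well.
\end{thm}

Together with \cite{BMS}, this shows that the conjecture holds for $C_k$ exactly when $k$ is even or a prime power. Next, we determine when the polynomial bound of Gruslys and Letzter extends to another vertex-transitive graph.

\begin{thm}\label{thm:tri}
Let $G$ be a vertex-transitive graph of order $q\ge2$, and let $H$ be any graph.
\begin{enumerate}[(a)]
\item If there is no obstruction, then $r_n(G,H)=0$ for all large $n$.
\item If obstructions exist and all are constant, then $1\le r_n(G,H)=O(n^c)$ for some $c=c(G,H)$.
\item If there is a non-constant obstruction, then $r_n(G,H)\ge (q/(q-1))^n$ for all $n$.
\end{enumerate}
\end{thm}

When $H$ lies in a hypercube, we get an explicit answer for every connected $G$. For a bipartite graph $F$, let $\beta(F)\ge0$ be the greatest common divisor of the numbers $|S|-|S'|$, over all partitions of $V(F)$ into independent sets $S,S'$. Every prime is regarded as dividing $0$.

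\begin{thm}\label{thm:cubical}
Let $G$ be a connected graph with $|G|\ge2$, and let $H$ be an induced subgraph of a hypercube.
\begin{enumerate}[(a)]
\item We have $r_n(G,H)=0$ for large $n$ if and only if every prime dividing $|H|$ divides $|G|$ and, when $G$ is bipartite, every prime dividing $\beta(H)$ divides $\beta(G)$.
\item If $G$ is bipartite, $\beta(G)\ge2$ and $\beta(H)=0$, then $r_n(G,H)\ge\beta(G)^n$. In all other cases $r_n(G,H)=O(n^c)$ for some $c=c(G,H)$.
\end{enumerate}
\end{thm}

This contains the positive results of \cite{G,GL,BMS} mentioned above.

Finally, every finite non-empty $T\subseteq\Z^k$ tiles some $\Z^n$ by \cite{GLTan}, and one may ask for more. Say that $T$ \emph{tiles a box} if, for some $n\ge k$, a product of $n$ finite non-empty intervals can be partitioned into images of $T\times\{0\}^{n-k}$ under isometries of $\Z^n$ (compositions of translations and of permutations and reflections of coordinates). Translate $T$ so that its bounding box is $\prod_{i=1}^k[0,d_i]$. Let $T_1,\ldots,T_{2^k}$ be its images under the compositions of the reflections $t_i\mapsto d_i-t_i$, and for $J\subseteq[k]$ put
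\[
f_{j,J}(z)=\sum_{t\in T_j}\Bigl(\prod_{i\in J}t_i\Bigr)z^{t_1+\dots+t_k}.
\]

\begin{thm}\label{thm:box}
The set $T$ tiles a box if and only if
\begin{enumerate}[(i)]
\item every common complex root of the polynomials $f_{j,\emptyset}$ is a root of unity, and
\item the polynomials $f_{j,J}$, taken over all $j$ and $J$, have no common complex root.
\end{enumerate}
\end{thm}

For example, the boundary of an $s\times s$ square, where $s\ge3$, tiles a box exactly when $s$ is even.

\subsection{Notation}

We write $|G|$ for the order of $G$ and $[k]$ for $\{1,\ldots,k\}$. The letter $A$ denotes a finite non-empty set, which is $V(G)$ whenever a graph $G$ is under discussion. Two points of $A^n$ are adjacent in $G^n$ if they differ in exactly one coordinate and their entries there are adjacent in $G$. A \emph{line} in $A^n$ is obtained by fixing all coordinates but one; it induces a copy of $G$. We identify a copy of $H$ with its vertex set, and write $\one$ for the constant function $1$.

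\subsection{Structure of the paper}

Section~\ref{sec:overview} states the general theorem, reduces it to two lemmas, and outlines the remaining arguments. The lemmas are proved in Sections~\ref{sec:frac} and~\ref{sec:mod}. We treat perfect packings of $G^n$ in Section~\ref{sec:perfect}, the number of uncovered vertices in Section~\ref{sec:almost}, and boxes in Section~\ref{sec:box}. Section~\ref{sec:conclusion} contains examples and open problems.

\section{Overview of the proofs}\label{sec:overview}

\subsection{A Nullstellensatz for tilings}

A \emph{tile system} on $A$ is a family $\T$ of non-empty sets, called \emph{tiles}, each contained in some $A^n$ with $n\ge1$, which is closed under permuting coordinates and under $X\mapsto X\times\{a\}$ for $a\in A$. The copies of $H$ in the powers of $G$ form a tile system. Obstructions for a tile system are defined as before, with tiles in place of copies of $H$.

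Take commuting variables $z_a$, for $a\in A$, and set
\[
\sigma=\sum_{a\in A}z_a,\qquad F_X=\sum_{x\in X}z_{x_1}\cdots z_{x_n}\quad\text{for }X\subseteq A^n .
\]
Let $I(\T)$ be the ideal of $\Z[z_a:a\in A]$ generated by $\sigma-1$ and all $F_X$ with $X\in\T$. The obstructions are the zeros of $I(\T)$ over finite fields.

\begin{thm}\label{thm:null}
The following are equivalent for a tile system $\T$ on $A$.
\begin{enumerate}[(i)]
\item $A^n$ can be partitioned into tiles for some $n\ge1$, and hence for all large $n$.
\item There is no obstruction.
\item $1\in I(\T)$.
\end{enumerate}
\end{thm}

A multiset of subsets of a set $S$ is an \emph{$l$-partition} of $S$ if it covers each point exactly $l$ times. It is a \emph{$(1\bmod l)$-partition} if it covers each point a number of times congruent to $1$ modulo $l$. We use the following result, which originates in \cite{GLTan}.

\begin{thm}[Gruslys, Leader and Tomon {\cite[Theorem 5]{GLT}}]\label{thm:GLT}
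Let $\mathcal F$ be a family of subsets of a finite set $S$, and let $l\ge2$. If $S$ has an $l$-partition and a $(1\bmod l)$-partition into members of $\mathcal F$, then some power $S^N$ can be partitioned into sets which, up to a permutation of coordinates, have the form $X\times\{y\}$ with $X\in\mathcal F$ and $y\in S^{N-1}$.
\end{thm}

In \cite{G,GL,GLT,T,BMS} the two weak partitions are built by arguments specific to the problem at hand. We show that both follow from a polynomial identity.

\begin{lem}\label{lem:frac}
If $1\in I(\T)$, then for some $n$ and some $l\ge2$ there is an $l$-partition of $A^n$ into tiles.
\end{lem}

\begin{lem}\label{lem:mod}
If $1\in I(\T)$, then for every $l\ge2$ some $A^n$ has a $(1\bmod l)$-partition into tiles.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
Adding up the weights of the tiles in a partition shows that (i) implies (ii). If $I(\T)$ is proper, it lies in a maximal ideal. The quotient by this ideal is a field that is finitely generated as a ring, so it is finite. The images of the $z_a$ form an obstruction. Thus (ii) implies (iii).

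Assume (iii). Take $l$ from Lemma~\ref{lem:frac} and apply Lemma~\ref{lem:mod} with this $l$. Both kinds of weak partition pass from $A^n$ to $A^{n+1}$, so we may take the same $n$ in the two lemmas. Apply Theorem~\ref{thm:GLT} with $S=A^n$. The parts of the resulting partition of $A^{nN}$ are tiles, so (i) holds.
\end{proof}

The encoding of tiles by polynomials and of colourings by their zeros is classical for signed tilings of a lattice; see Kelly \cite{Kelly} and Barnes \cite{Barnes}. In a fixed dimension, colouring arguments do not decide tileability, as Conway and Lagarias \cite{CL} showed. Theorem~\ref{thm:null} says that for high powers they do, and that product colourings suffice.

\subsection{The two weak partitions}

For Lemma~\ref{lem:frac}, we correct an identity $1=\sum F_{X_i}e_i$, valid where $\sigma=1$, so that the multipliers become positive on the standard simplex. A theorem of P\'olya then makes their coefficients non-negative, and symmetrising over the coordinates gives an $l$-partition.

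Symmetrisation costs a factor of $n!$, so it is of no use modulo a prime $p$. For Lemma~\ref{lem:mod} we suppose instead that every $A^n$ has some $\F_p$-valued weighting, not necessarily a product, that rules out a partition. Ramsey's theorem makes these weightings consistent, and together they show that a certain ideal of a free non-commutative algebra is proper. We then find a zero of $I(\T)$ in the centre of a simple quotient. The argument is analogous to Ryll-Nardzewski's theorem \cite{RN} on spreadable random sequences, and its last step is a standard device from the theory of generalised polynomial identities (compare Martindale \cite{M}). Related ideals are studied, in characteristic zero, in the theory of twisted commutative algebras; see Snowden \cite{S}.

\subsection{Almost partitions}

The upper bounds on $r_n(G,H)$ come from applying Theorem~\ref{thm:main} to a different graph, namely the product of $G$ with a power of $G$ from which one vertex has been deleted. If a power of this graph has a perfect $H$-packing, then a counting argument from \cite{GL} leaves only polynomially many vertices of $G^n$ uncovered. For the lower bound in Theorem~\ref{thm:tri}, we move an obstruction by independent random automorphisms in the $n$ coordinates.

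\section{Finding an $l$-partition}\label{sec:frac}

Let $\Delta$ be the simplex of non-negative real vectors $(z_a)$ with $\sigma=1$. P\'olya's theorem \cite{P} states that if a homogeneous real polynomial $g$ is strictly positive on $\Delta$, then $\sigma^Ng$ has non-negative coefficients for all large $N$.

\begin{proof}[Proof of Lemma~\ref{lem:frac}]
There are tiles $X_1,\ldots,X_s$ and integer polynomials $e_1,\ldots,e_s$ such that $\sum_iF_{X_i}e_i=1$ on the hyperplane $\sigma=1$. On $\Delta$ the $F_{X_i}$ are non-negative and have no common zero, so $F=\sum_iF_{X_i}$ is strictly positive there. Choose a rational $\varepsilon>0$ with $\varepsilon F\le1$ on $\Delta$, and define
\[
g_i=\varepsilon\sum_{j=0}^{M-1}(1-\varepsilon F)^j+e_i\,(1-\varepsilon F)^M .
\]
On the hyperplane $\sigma=1$ we have
\[
\sum_iF_{X_i}g_i=\bigl(1-(1-\varepsilon F)^M\bigr)+(1-\varepsilon F)^M=1 .
\]
On $\Delta$, the first term of $g_i$ is at least $\varepsilon$ and the second tends uniformly to $0$ as $M\to\infty$. Fix $M$ so that every $g_i$ is strictly positive on $\Delta$.

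Multiplying the terms of $g_i$ by powers of $\sigma$ does not change its values on the hyperplane. In this way we make $g_i$ homogeneous, and then, by P\'olya's theorem, give it non-negative rational coefficients. We may also arrange that all the products $F_{X_i}g_i$ have the same degree $n$. Two homogeneous polynomials of degree $n$ that agree on the hyperplane are equal, so $\sum_iF_{X_i}g_i=\sigma^n$.

The product of $F_X$ and a monomial is $F_{X\times\{y\}}$ for a suitable $y$. Clearing denominators, we therefore get an integer $c\ge2$ and a multiset $\mathcal Y$ of tiles in $A^n$ with
\[
\sum_{Y\in\mathcal Y}F_Y=c\,\sigma^n .
\]
Monomials of degree $n$ correspond to the orbits $O$ of $A^n$ under permutations of coordinates. Comparing coefficients gives $\sum_{Y}|Y\cap O|=c|O|$ for every orbit. Now take the images of all $Y\in\mathcal Y$ under all $n!$ permutations. They cover each point of $O$ exactly $\sum_Y|Y\cap O|\,n!/|O|=c\,n!$ times.
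\end{proof}

\section{Finding a $(1\bmod l)$-partition}\label{sec:mod}

We begin with a standard fact about a simple unital ring $R$. Its centre is a field. Call a map $R\to R$ \emph{elementary} if it has the form $x\mapsto\sum_ju_jxv_j$, for finitely many $u_j,v_j\in R$. Differences and compositions of elementary maps are elementary. Since $R$ is simple, a non-zero element can be sent to any element by an elementary map.

\begin{obs}\label{obs:central}
For every finite subset $B$ of a simple unital ring $R$, there is an elementary map $E$ such that $E(1)=1$ and $E(b)$ is central for all $b\in B$.
\end{obs}

\begin{proof}
Among the elementary maps with $E(1)=1$, choose one that vanishes on as many members of $B$ as possible. Suppose that $E(b)$ does not commute with $r$, for some $b\in B$ and $r\in R$. In particular, $E(b)\neq0$. The elementary map $D(x)=rE(x)-E(x)r$ vanishes at $1$ and wherever $E$ does, but $D(b)\ne0$. Choose an elementary map $S$ with $S(D(b))=E(b)$. Then $E-S\circ D$ sends $1$ to $1$, and it vanishes at $b$ and wherever $E$ does. This contradicts the choice of $E$.
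\end{proof}

The next lemma is the main step in the proof of Theorem~\ref{thm:null}.

\begin{lem}\label{lem:p}
Let $p$ be a prime. Suppose that there is no $n$ for which $\one$ lies in the $\F_p$-span of the indicator functions of the tiles in $A^n$. Then $I(\T)$ has a zero over a field of characteristic $p$.
\end{lem}

\begin{proof}
Call a function $A^n\to\F_p$ \emph{good} if its sum over $A^n$ is $1$ and its sum over each tile in $A^n$ is $0$. By linear duality, good functions exist for every $n$. The \emph{marginal} of a function on a set $M\subseteq[n]$ is the function on $A^{|M|}$ obtained by summing over the coordinates outside $M$ and listing those in $M$ in increasing order. The preimage of a tile under a coordinate projection is a disjoint union of tiles, so marginals of good functions are good.

Call a good function \emph{uniform} if its marginal on $M$ depends only on $|M|$. There is a uniform function on $A^m$ for every $m$. Indeed, take a good function on $A^n$ with $n$ very large, and colour each subset of $[n]$ of size at most $m$ by its marginal. The number of colours does not depend on $n$. By Ramsey's theorem there is an $m$-set $M$ in which subsets of the same size have the same colour, and the marginal on $M$ is uniform.

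Marginals of uniform functions are uniform, and there are finitely many functions $A^m\to\F_p$ for each $m$. So K\"onig's lemma gives good functions $\mu_m:A^m\to\F_p$, for $m\ge0$, such that summing $\mu_{m+1}$ over \emph{any one} coordinate gives $\mu_m$.

Consider the free associative algebra $\F_p\langle A\rangle$, whose basis consists of the words over $A$. The $\mu_m$ together define a linear functional $\mu$ on it, with $\mu(1)=1$. Write $[X]$ for the sum of the words in a set $X\subseteq A^n$. Let $\mathcal J$ be the linear span of the elements
\[
[X]\quad(X\in\T)\qquad\text{and}\qquad u\,([A]-1)\,v\quad(u,v\text{ words}).
\]
Since $u[X]v=[\{u\}\times X\times\{v\}]$, this is a two-sided ideal. The functional $\mu$ vanishes on elements of the first kind because each $\mu_m$ is good, and on those of the second kind because $\sum_a\mu(uav)=\mu(uv)$. Hence $1\notin\mathcal J$.

Let $R$ be the quotient of $\F_p\langle A\rangle$ by a maximal two-sided ideal containing $\mathcal J$. Then $R$ is simple, and its centre $K$ is a field of characteristic $p$. From now on we compute in $R$. By Observation~\ref{obs:central}, there is an elementary map $E$ with $E(1)=1$ such that $w(a):=E(a)$ lies in $K$ for all $a\in A$. Every element of $R$ is a sum of words, so we may write $E(x)=\sum_ju_jxv_j$ with all $u_j,v_j$ words.

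We claim that $w$ is a zero of $I(\T)$. First, $\sum_aw(a)=E([A])=E(1)=1$. Second, for a tile $X\subseteq A^n$,
\[
w(X)=\sum_{x\in X}E(x_1)\cdots E(x_n)
=\sum_{j_1,\ldots,j_n}\ \sum_{x\in X}(u_{j_1}x_1v_{j_1})\cdots(u_{j_n}x_nv_{j_n}).
\]
Each inner sum equals $[Y]$, where $Y$ is obtained from $X$ by inserting constant coordinates. As $Y$ is a tile, $[Y]=0$ in $R$. Thus $w(X)=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mod}]
Let $L_n$ be the group of integer combinations of indicator functions of tiles in $A^n$. Call $l$ \emph{attainable} if $\one-lf\in L_n$ for some $n$ and some $f:A^n\to\Z$. As $1\in I(\T)$, the ideal has no zero over any field, so every prime is attainable by Lemma~\ref{lem:p}. If $\one-lf\in L_n$ and $\one-l'f'\in L_m$, then
\[
\one-ll'(f\otimes f')=(\one-lf)\otimes\one+lf\otimes(\one-l'f')\in L_{n+m},
\]
where $(f\otimes f')(x,y)=f(x)f'(y)$. Hence every $l\ge2$ is attainable. Reducing the coefficients of the tiles to $\{0,\ldots,l-1\}$ modulo $l$ gives a $(1\bmod l)$-partition.
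\end{proof}

\section{Perfect $H$-packings of $G^n$}\label{sec:perfect}

In this section we prove Theorems~\ref{thm:main}, \ref{thm:prime} and~\ref{thm:cubical}(a).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The criterion is a case of Theorem~\ref{thm:null}. For the algorithm, put $h=|H|$ and $n_0=(h+1)|G|^h$. We claim that if all copies of $H$ in $G^n$ with $n\le n_0$ have weight $0$ under $w$, then so do all copies in all powers.

We use induction on $n$. An embedding of $H$ in $G^n$ is a list of $n$ coordinate maps $V(H)\to A$. If $n>n_0$, some map $\tau$ occurs $N\ge h+2$ times. Keeping only $j$ of its occurrences, where $2\le j\le N$, still gives an induced embedding: pairs of vertices separated by $\tau$ stay distinct and non-adjacent, and other pairs are unaffected. The weight of this copy has the form $s_j=\sum_{v\in V(H)}c_v\,w(\tau(v))^j$. The sequence $(s_j)$ satisfies the linear recurrence with characteristic polynomial $\prod_v(z-w(\tau(v)))$. By induction $s_{N-h}=\dots=s_{N-1}=0$, so $s_N=0$.

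Thus we can test whether a given $w$ is an obstruction. Search in parallel for an obstruction and for a perfect packing of some power of $G$. Exactly one of the searches succeeds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Suppose that $q$ is a power of a prime $p$. Replacing $G$ by one of its powers, we may assume that $G$ contains a copy $X$ of $H$. Let $P$ be a Sylow $p$-subgroup of $\Gamma=\operatorname{Aut}(G)$. The $P$-orbit of a vertex $v$ has size $|P|/|P\cap\Gamma_v|$, which is at least the $p$-part of $|\Gamma|/|\Gamma_v|=|G|$. So $P$ is transitive.

Suppose that $w$ is an obstruction over $K$. The sets $gX$ with $g\in P$ have weight $0$, and they cover each vertex $|P||X|/|G|$ times. This number is a power of $p$ and must vanish in $K$, so $K$ has characteristic $p$. The $p$-group $P$ acts on the $\F_p$-span of the indicator functions of the sets $gX$. The number of fixed vectors is divisible by $p$, so there is a non-zero one. By transitivity it is constant. Hence $\one$ lies in this span, and $w(A)=0$, a contradiction. Theorem~\ref{thm:main} now gives (ii), without any use of connectivity.

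Conversely, suppose that $q$ is not a prime power. Let $b$ and $p$ be its smallest and largest prime factors, and put $a=q/b\ge3$. Let $G$ be the complete multipartite graph with $a$ parts of size $b$, and let $C$ be a clique of order $a$ in $G$. Since $p$ is coprime to $b-1$, there is $k\ge1$ for which $1+k(b-1)$ is a power of $p$. Let $H$ be induced by the points of $A^k$ with at most one entry outside $C$. Then $|H|=a^k(1+k(b-1))$ divides a power of $q$.

Consider an embedding of $H$ in $G^n$. Every triangle of $G^n$ lies in a line, so each of the $k$ cliques of $C^k$ through a fixed point $o$ is mapped into a line. These lines have distinct directions, because no three vertices of $G$ induce exactly one edge. Two points of $G^n$ that differ in two coordinates have at most two common neighbours. By induction on the distance from $o$, it follows that $C^k$ is mapped coordinatewise onto $C_1\times\dots\times C_k\times\{y\}$, after permuting coordinates, where the $C_i$ are cliques of order $a$. Every vertex of $A\setminus C$ forms a triangle with an edge of $C$. So each line of $A^k$ that meets $C^k$ is mapped into, and hence onto, a line. The image of $H$ therefore consists of the points $(x,y)$ such that $x_i\notin C_i$ for at most one $i$.

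Let $w$ be the $\F_p$-valued indicator function of one part of $G$. Then $w(C_i)=1$ and $w(A\setminus C_i)=b-1$, so the image of $H$ has weight $(1+k(b-1))\,w(\{y\})=0$. Since $w(A)=b\ne0$, the function $w/b$ is an obstruction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubical}(a)]
Let $X\subseteq\{0,1\}^k$ be a copy of $H$ in $Q_k$, and let $w$ be an obstruction over $K$. Let $N\subseteq K^2$ be spanned by the vectors $(w(a),w(b))$, over all ordered pairs of adjacent vertices. A product of $k$ edges induces $Q_k$ in $G^k$. By multilinearity, $\sum_{x\in X}f_1(x_1)\cdots f_k(x_k)=0$ for all $f_1,\ldots,f_k\in N$. Since $X$ is non-empty, $N\ne K^2$. But $N$ is non-zero and is preserved by swapping coordinates, so it is spanned by $(1,1)$ or $(1,-1)$. As $G$ is connected, either $w$ is constant, or $G$ is bipartite and $w$ takes values $c$ and $-c$ on its two classes.

A constant obstruction exists in characteristic $p$ exactly when $p$ divides $|H|$ but not $|G|$. Now let $G$ be bipartite. A weighting by $\pm c$ can have total $1$ exactly when $p\nmid\beta(G)$. It gives a copy of $H$ in $G^n$ the weight $c^n(|S|-|S'|)$, where $(S,S')$ is the bipartition inherited from $G^n$. Every bipartition of $H$ arises in this way. To see this, start with any copy and replace each component $X_i$ by $X_i\times\{y_i\}$, where the $y_i$ are distinct, pairwise non-adjacent vertices in suitable classes of a large power of $G$. So an obstruction of the second kind exists exactly when $p$ divides $\beta(H)$ but not $\beta(G)$. The result follows from Theorem~\ref{thm:main}.
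\end{proof}

\section{Almost partitioning $G^n$}\label{sec:almost}

Here we prove Theorems~\ref{thm:tri} and~\ref{thm:cubical}(b). Let $q=|G|\ge2$, let $m\ge2$ and let $o\in A^m$. Put
\[
B=(A^m\setminus\{o\})\times A,
\]
and let $G'$ be the subgraph of $G^{m+1}$ induced by $B$. If $p$ is a prime and $p-1$ divides $m$, then $p$ divides $(s^m-1)s$ for every integer $s$. In particular, $p$ divides $|B|$. The count in the second part of the next observation is the one used for paths in \cite{GL}.

\begin{obs}\label{obs:punctured}
Any two points of $B$ are linked by a sequence of moves along lines contained in $B$. Moreover, if $(G')^t$ has a perfect $H$-packing, then $r_n(G,H)=O(n^{t-1})$.
\end{obs}

\begin{proof}
Fix $y\in B$ with $y_i\ne o_i$ for all $i\le m$. Given $x\in B$, choose $i\le m$ with $x_i\ne o_i$. Change the other entries of $x$ to those of $y$, one at a time, and then change the $i$-th entry. Since $m\ge2$, all the lines used lie in $B$.

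For the second part, divide the $n$ coordinates into $t$ special ones, $s$ blocks of size $m$, and fewer than $m$ others. Consider the points in which at least $t$ blocks differ from $o$. Classify them by the positions of the first $t$ such blocks, and by all non-special entries outside these $t$ blocks. Each class induces a copy of $(G')^t$, so it has a perfect $H$-packing. At most $q^{t+m}\sum_{j<t}\binom sjq^{mj}=O(n^{t-1})$ points remain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Part (a) is Theorem~\ref{thm:main}. For the other parts, let $K$ be a finite field, and call a subspace $N\subseteq K^A$ \emph{null} if
\[
\sum_{x\in X}f_1(x_1)\cdots f_n(x_n)=0
\]
for every $n$, every copy $X$ of $H$ in $G^n$, and all $f_1,\ldots,f_n\in N$. It is enough to check this for $f_i$ in a spanning set. Any $f$ in a null subspace with $f(A)=1$ is an obstruction.

\medskip
(b) The existence of an obstruction gives $r_n(G,H)\ge1$. Some power of $G$ contains a copy of $H$, as otherwise the indicator function of a vertex would be an obstruction. It follows that the characteristic of a constant obstruction divides $|H|$. Choose $m\ge2$ divisible by $p-1$ for every prime $p$ dividing $|H|$. By Theorem~\ref{thm:main} and Observation~\ref{obs:punctured}, it suffices to show that $(G',H)$ has no obstruction.

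Suppose that $\psi:B\to K$ is one. The restriction of $\psi$ to a line contained in $B$ is a function on $A$. Let $N$ be the span of these restrictions. A product of $n$ such lines induces a copy of $G^n$ in $(G')^n$, so $N$ is null. The lines in the last direction partition $B$, and $\psi(B)=1$, so $N$ contains a function $w$ with $w(A)=1$. This is an obstruction for $(G,H)$. Hence $w$ is constant, and the characteristic of $K$ divides $|H|$, and so also $|B|$.

For any $f\in N$, the function $f+(1-f(A))w$ is an obstruction too, so $f$ is constant. Thus $\psi$ is constant on every line contained in $B$. By Observation~\ref{obs:punctured} it is constant on $B$. But $|B|=0$ in $K$, so $\psi(B)=0$, a contradiction.

\medskip
(c) Let $w$ be a non-constant obstruction. Applying an automorphism of $G$ in each coordinate preserves the copies of $H$, so the functions $w\circ g$ with $g\in\operatorname{Aut}(G)$ span a null subspace $N$. By transitivity, some difference $w-w\circ g$ is non-zero, and its total is $0$. Adding a multiple of it to $w$, we obtain $f\in N$ with $f(A)=1$ whose support $S$ has size at most $q-1$.

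Let $U$ be the set left uncovered by an $H$-packing of $G^n$. For all automorphisms $g_1,\ldots,g_n$ of $G$, the functions $f\circ g_i$ lie in $N$, so
\[
\sum_{x\in U}f(g_1x_1)\cdots f(g_nx_n)=f(A)^n=1 .
\]
Hence some $x\in U$ has $g_ix_i\in S$ for all $i$. If the $g_i$ are independent and uniformly random, a given $x$ has this property with probability $(|S|/q)^n$. Therefore $|U|\ge(q/|S|)^n\ge(q/(q-1))^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubical}(b)]
If $G$ is bipartite, the sizes of the two classes of $G^n$ differ by $\beta(G)^n$. If also $\beta(H)=0$, every copy of $H$ meets the two classes equally. This gives the lower bound.

In the remaining cases, choose $m\ge2$ divisible by $p-1$ for every prime $p$ dividing $|H|$ and, if $\beta(H)\ne0$, for every prime $p$ dividing $\beta(H)$. If $G$ is bipartite, take $o$ in a largest class of $G^m$. The graph $G'$ is connected by Observation~\ref{obs:punctured}, and $|G'|=(q^m-1)q$. It is bipartite exactly when $G$ is, and in that case $\beta(G')=|\beta(G)^m-1|\,\beta(G)$, which is $0$ if $\beta(G)\le1$. Thus $(G',H)$ satisfies the conditions of part (a), and Observation~\ref{obs:punctured} completes the proof.
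\end{proof}

\section{Tiling a box}\label{sec:box}

Our last task is to prove Theorem~\ref{thm:box}. Translates of any box tile a cube, so we need only consider cubes $A^n$ with $A=\{0,\ldots,l-1\}$. The copies of $T$ in these cubes form a tile system. Up to a permutation of coordinates, its tiles are the sets $(T_j+u)\times\{y\}$ with $0\le u_i\le l-1-d_i$. Write $\Phi(z)=1+z+\dots+z^{l-1}$. The idea is that an obstruction must satisfy a short linear recurrence, which forces its total to vanish when $l$ is chosen well.

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Suppose that $T$ tiles $A^n$. Then any $w:A\to\mathbb C$ that gives all tiles weight $0$ has $w(A)=0$. If $\zeta$ is a common root of the $f_{j,\emptyset}$, then $w(i)=\zeta^i$ is such a function (with $0^0=1$). So $\Phi(\zeta)=0$, which proves (i). If $\zeta$ is a root of every $f_{j,J}$, then expanding $\prod_i(t_i+u_i)$ shows that $w(i)=i\zeta^i$ is such a function too. Then $\Phi(\zeta)=\zeta\Phi'(\zeta)=0$. This is impossible, since the roots of $\Phi$ are simple and non-zero. Hence (ii) holds.

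Now assume (i) and (ii). We may suppose that $d=\max_id_i\ge1$.

\medskip\noindent
\emph{The choice of $l$.} By (i), $0$ is not a common root of the $f_{j,\emptyset}$. So some $T_j$, say $T_1$, contains the origin, and $f_{1,\emptyset}(0)=1$. Its reflection in all coordinates contains $(d_1,\ldots,d_k)$. Applying B\'ezout's identity over $\mathbb Q$ and clearing denominators, we find positive integers $D,m,e$, with $|T|$ dividing $D$, such that in $\Z[z]$
\begin{equation}\label{eq:bezout}
D(z^m-1)^e\in(f_{j,\emptyset}:j\le2^k)\qquad\text{and}\qquad D\in(f_{j,J}:j\le2^k,\ J\subseteq[k]).
\end{equation}
For a prime $p$ dividing $D$, the roots of $f_{1,\emptyset}$ in $\overline{\F}_p$ are finitely many and non-zero, so they are roots of unity. Choose $l\ge2d$ divisible by $m$, by the orders of all these roots, and by $p^d$ for all such $p$. Each of these roots then has multiplicity at least $p^d-1\ge d$ as a root of $\Phi$ over $\overline{\F}_p$.

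Suppose that $w$ is an obstruction, and regard it as taking values in $K=\overline{\F}_p$, where $p$ is now an arbitrary prime. By Theorem~\ref{thm:null}, it suffices to reach a contradiction.

\medskip\noindent
\emph{The recurrence.} Let $V_r$ be the space of homogeneous polynomials of degree $r$ in $K[x,y]$. View $w$ as the linear functional on $V_{l-1}$ that sends $x^iy^{l-1-i}$ to $w(i)$. For $r\le d$, define
\[
\theta_r:V_r\to K^{l-r},\qquad \theta_r(h)=\bigl(w(h\,x^uy^{l-1-r-u})\bigr)_{0\le u\le l-1-r},
\]
and let $W_r$ be its kernel. Consider
\[
P_j=\sum_{t\in T_j}\prod_{i=1}^kx_i^{t_i}y_i^{d_i-t_i}\in V_{d_1}\otimes\dots\otimes V_{d_k}.
\]
The entries of $(\theta_{d_1}\otimes\dots\otimes\theta_{d_k})(P_j)$ are the weights $w(T_j+u)$, which vanish. The kernel of this tensor product is the sum over $i$ of the subspaces in which the factor $V_{d_i}$ is replaced by $W_{d_i}$. As $P_j\ne0$, some $W_{d_i}$ is non-zero.

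If $h\in W_r$, then $x^{d-r}h$ and $y^{d-r}h$ lie in $W_d$. So $W_d\ne0$, and the greatest common divisor $g$ of its members divides every member of every $W_r$. Consequently $\deg g\le d$ and
\begin{equation}\label{eq:ideal}
P_j\in\bigl(g(x_1,y_1),\ldots,g(x_k,y_k)\bigr)\qquad\text{for all }j.
\end{equation}

We claim that $w$ vanishes on all multiples of $g$ in $V_{l-1}$. The members of $g^{-1}W_d$ have degree $s=d-\deg g$ and no common zero on the projective line. Since $K$ is infinite, this space contains coprime $h_1,h_2$: take $h_1\ne0$, and choose $h_2$ to be non-zero at its finitely many zeros. By the non-vanishing of the resultant (or trivially, if $s=0$), the ideal $(h_1,h_2)$ contains all homogeneous polynomials of degree at least $2s-1$. As $l\ge2d$, every multiple of $g$ in $V_{l-1}$ lies in $gh_1V_{l-1-d}+gh_2V_{l-1-d}$. Since $gh_1,gh_2\in W_d$, the claim follows.

\medskip\noindent
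\emph{The roots of $g$.} If $y$ divided $g$, then by \eqref{eq:ideal} every $P_j$ would vanish when all $(x_i,y_i)=(1,0)$. This is false for the $T_j$ that contains $(d_1,\ldots,d_k)$. So $\gamma(z)=g(z,1)$ has the same degree as $g$.

Put $y_i=1$ in \eqref{eq:ideal}. Setting all $x_i=\zeta$ shows that a root $\zeta$ of $\gamma$ is a root of every $f_{j,\emptyset}$. If $\zeta$ is a multiple root, we may first apply $\prod_{i\in J}x_i\,\partial/\partial x_i$, and we find that $\zeta$ is a root of every $f_{j,J}$.

If $p\nmid D$, then by \eqref{eq:bezout} the roots of $\gamma$ are simple $m$-th roots of unity. None of them is $1$, since $f_{j,\emptyset}(1)=|T|\ne0$ in $K$. So $\gamma$ divides $\Phi$. If $p\mid D$, then $\gamma$ divides $\Phi$ by the choice of $l$, since its roots are roots of $f_{1,\emptyset}$ and have multiplicity at most $d$. In either case $g$ divides $\sum_{i<l}x^iy^{l-1-i}$. By the claim, $w(A)=0$, a contradiction.
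\end{proof}

For the boundary of an $s\times s$ square all the $T_j$ coincide. With $U=1+z^{s-1}$ and $V=(1+z)(1+z+\dots+z^{s-2})$, the polynomials in the theorem are $UV$, $z(U'V+UV')/2$ and $z^2U'V'$. So (i) always holds, and (ii) fails exactly when $U$ or $V$ has a multiple root. This happens exactly when $s$ is odd.

\section{Concluding remarks}\label{sec:conclusion}

We have shown that the zeros of $I(\T)$ over finite fields are the only barriers to tiling a high power. Prime fields alone do not suffice in Theorem~\ref{thm:null}. For the tile system on $\{0,1\}$ generated by $\{00,01,11\}$ and $\{01,10\}$, the equations are $z_0+z_1=1$, $z_0^2+z_0z_1+z_1^2=0$ and $2z_0z_1=0$. They have a solution precisely in the fields that contain $\F_4$.

Theorem~\ref{thm:main} gives a computable bound on the dimension needed for a perfect packing, but our use of compactness gives no explicit one.

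\begin{qn}
If $(G,H)$ has no obstruction, how large can the least $n$ with $r_n(G,H)=0$ be, in terms of $|G|$ and $|H|$?
\end{qn}

The product of two uncovered sets is the uncovered set of a packing, so $r_{n+m}\le r_nr_m$. Hence $\lambda(G,H)=\lim_n r_n(G,H)^{1/n}$ exists. Theorem~\ref{thm:tri} determines when $\lambda>1$ for vertex-transitive $G$, but does not give its value.

\begin{qn}
Is $\lambda(G,H)$ computable? Is it always an algebraic number?
\end{qn}

Finally, the gap between polynomial and exponential growth does not hold for all tile systems. Take the system on $\{a,b,c\}$ generated by $\{b\}$ and $\{ab,cc\}$. A word containing $b$ is a tile by itself. A word in $\{a,c\}^n$ with $j$ letters $c$ has $j(j-1)$ possible partners, each of which can serve $n-j+1$ such words. A biregular bipartite graph has a matching covering its smaller side, so the least number of uncovered points is
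\[
\sum_{j\le\sqrt n}\binom nj\Bigl(1-\frac{j(j-1)}{n-j+1}\Bigr)=n^{(1/2+o(1))\sqrt n}.
\]
We do not know whether graphs can behave in this way.

\begin{qn}
Are there graphs $G$ and $H$ for which $r_n(G,H)$ is subexponential but not polynomially bounded?
\end{qn}

\end{document}
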